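\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{propo}{Proposition}[section]
\newtheorem{defi}[propo]{Definition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theo}[propo]{Theorem}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Strong regularity of almost cyclic elements]{Strong regularity of almost
cyclic elements in irreducible representations of simple algebraic groups:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simple algebraic groups, eigenvalue multiplicities, strongly regular
elements, saturated sets of weights}
\subjclass{20G05}
\maketitle

{\it Abstract} Testerman and Zalesski proved that a regular semisimple element of
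a simple algebraic group which has at most one repeated eigenvalue on a
non-trivial $p$-restricted irreducible module takes distinct values on distinct
roots, unless the module lies in an explicit list. We give a short proof, valid
in every characteristic. It does not use the classification of modules whose
non-zero weights have multiplicity $1$, and it replaces the case analysis of
pairs of roots by one elementary statement on saturated sets of weights.

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq0$, let $G$ be a
simply connected simple algebraic group over $F$, and let $T$ be a maximal torus
of $G$. Semisimple elements are conjugate into $T$, so in questions about their
eigenvalues nothing is lost by working in $T$. An element $s\in T$ is
\emph{regular} if no root takes the value $1$ at $s$; this agrees with the
definition by centralizers \cite[Ch.~III, Corollary~1.7]{SS}. We use the
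terminology of \cite{TZ22}.

\begin{defi}
An element $s\in T$ is \emph{strongly regular} if the map $\al\mapsto\al(s)$ is
injective on the set of roots. It is \emph{cyclic} on a $G$-module $V$ if it has
no repeated eigenvalue on $V$, and \emph{almost cyclic} on $V$ if it has at most
one.
\end{defi}

Our purpose is to give a simpler proof of the following two results of Testerman
and Zalesski \cite[Theorems 1.2 and 1.4]{TZ22}. The notation is explained at the
end of the section.

\begin{theo}\label{cyc}
Let $\om\neq0$ be a $p$-restricted weight and let $s\in T$ be cyclic on $V_\om$.
If $s$ is not strongly regular, then $(G,\om)$ is in the following list.
\begin{enumerate}
\item[\rm(1)] $G=A_n$, $(n,p)\neq(1,2)$, and $\om$ is a fundamental weight.
\item[\rm(2)] $G=B_n$ and $\om=\om_1$ or $\om_n$.
\item[\rm(3)] $G=C_n$, and either $\om=\om_1$, or $\om=\om_{n-1}$ with $p=3$, or
$\om=\om_n$ with $n\leq3$ or $p\in\{2,3\}$.
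\item[\rm(4)] $G=D_n$ and $\om=\om_1$, $\om_{n-1}$ or $\om_n$.
\item[\rm(5)] $(G,\om)=(E_6,\om_1)$, $(E_6,\om_6)$, $(E_7,\om_7)$ or
$(G_2,\om_1)$.
\item[\rm(6)] $p=3$ and $(G,\om)=(F_4,\om_4)$ or $(G_2,\om_2)$.
\end{enumerate}
\end{theo}

The main theorem allows one repeated eigenvalue, at the cost of a few more
exceptions.

\begin{theo}\label{main}
Let $\om\neq0$ be a $p$-restricted weight and let $s\in T$ be regular and almost
cyclic on $V_\om$. If $s$ is not strongly regular, then $(G,\om)$ is in the list
of Theorem~{\rm\ref{cyc}} or in the following one.
\begin{enumerate}
\item[\rm(i)] $G=A_n$ and $\om=2\om_1$ or $2\om_n$; or $G=A_2$, $p=3$ and
$\om=\om_1+\om_2$.
\item[\rm(ii)] $G=B_n$, $p=2$ and $\om=\om_2$.
\item[\rm(iii)] $G=C_n$, $n\geq3$, $(n,p)\neq(3,3)$ and $\om=\om_2$; or $G=C_4$,
$p\neq2,3$ and $\om=\om_4$.
\item[\rm(iv)] $G=F_4$, and either $p\neq3$ and $\om=\om_4$, or $p=2$ and
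$\om=\om_1$.
\end{enumerate}
\end{theo}

(In \cite[Theorem 1.4(iii)]{TZ22} the weight $2\om_n$ is misprinted as $2\om_2$;
compare Proposition~3.2 and Lemma~3.4 there. For the converse statement that the
exceptions do occur, which we do not discuss, see \cite[Theorem 1.5]{TZ22}.)

The proof in \cite{TZ22} has three stages. By \cite{TZ21}, the non-zero weights
of $V_\om$ have multiplicity $1$. The modules with this property are classified
in \cite{TZ15}, which builds on work of Seitz \cite{Se} and of Zalesskii and
Suprunenko \cite{ZS}. The groups are then treated type by type. In types $A_n$
and $C_n$ this requires finding suitable weights below $\om$ and, for each of
them, examining the possible equalities $\al(s)=\be(s)$ one at a time.

We need none of these stages. Our argument concerns the set $D$ of differences
$\mu-\nu$ of two weights of $V_\om$ which remain weights after translation by a
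common root. No non-zero element of $D$ takes the value $1$ at $s$. This
observation is used repeatedly in \cite{TZ22} and is stated as a lemma by
Zalesski \cite[\S3]{Z}. What we add is that $D$ \emph{is saturated whenever the
set of weights is} (Proposition~\ref{key}). It is therefore enough to show that
$D$ contains the single element $2\theta$, where $\theta$ is the highest root,
for then $D$ contains every difference of two roots. This is immediate when
$\pr{\om}{\theta}\geq2$, unless $\om=\theta$, or $G=A_n$ and
$\om\in\{2\om_1,2\om_n\}$. The weights with $\pr{\om}{\theta}=1$ account for most
of the exceptions above.

There remain the weight $\theta$, the fundamental weights of $C_n$, and groups
with two root lengths in small characteristic. These are settled by one lemma
(Lemma~\ref{mult}), which amounts to computing a $2\times2$ determinant. Apart
from textbook facts on roots and weights, the only result we quote is Premet's
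description of the set of weights of $V_\om$, which is also used in \cite{TZ22}.

\medskip
{\bf Notation} The rank of $G$ is $n$, with $n\geq3$ for $B_n$, $n\geq2$ for $C_n$
and $n\geq4$ for $D_n$. We write $\Om$ for the weight lattice, $\Phi$ for the root
system, $W$ for the Weyl group and $T_{reg}$ for the set of regular elements of
$T$. The simple roots $\al_i$, the fundamental weights $\om_i$ and the vectors
$\ep_i$ are those of \cite[Planches]{Bo}, and $\om_0=0$. We fix a $W$-invariant
inner product, put $\pr{\mu}{\al}=2(\mu,\al)/(\al,\al)$ for $\al\in\Phi$, and
denote the reflection in $\al$ by $r_\al$. We write $\mu\preceq\lam$ if $\lam-\mu$
is a non-negative integral combination of simple roots.

A dominant weight $\om=\sum a_i\om_i$ is \emph{$p$-restricted} if $p=0$ or all
$a_i<p$. Its \emph{level}, as in the theory of affine Lie algebras, is
$\pr{\om}{\theta}$. Table~\ref{tab} records $\theta$ and the levels of the
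$\om_i$. The irreducible module of highest weight $\om$ is $V_\om$; none of its
weights is longer than $\om$. The set of weights of a $G$-module $V$ is $\Om(V)$.

We put $e(G)=1$ in types $A_n,D_n,E_n$, $e(G)=2$ in types $B_n,C_n,F_4$, and
$e(G)=3$ in type $G_2$. If $e(G)>1$ then $-1\in W$. The condition $p>e(G)$ is
understood to include $p=0$, and $p\leq e(G)$ to exclude it.

Finally, $e_\al$ and $f_\al=e_{-\al}$ are the root vectors of ${\rm Lie}(G)$
coming from a Chevalley basis \cite[\S25.2]{Hu}. Thus $[e_\al,f_\al]$ acts on
vectors of weight $\mu$ as the scalar $\pr{\mu}{\al}$.

\section{Preliminaries}

A subset $X$ of $\Om$ is \emph{saturated} if it is $W$-stable and $\mu-\eta\in X$
whenever $\mu\in X$, $\eta\in\Phi$ and $(\mu,\eta)>0$. Subtracting $\eta$
repeatedly and applying $r_\eta$, we see that $X$ then contains $\mu-j\eta$ for
$0\leq j\leq\pr{\mu}{\eta}$. So this is the usual notion \cite[\S13.4]{Hu}.

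\begin{theo}[{Premet \cite[Theorem 1]{Pr}}]\label{premet}
If $p>e(G)$ and $\om$ is $p$-restricted, then $\Om(V_\om)$ is the same as in
characteristic $0$: it consists of the $W$-conjugates of the dominant weights
$\mu\preceq\om$. In particular, it is saturated {\rm\cite[\S21.3]{Hu}}.
\end{theo}

The next proof is the standard argument of \cite[\S13.4, Lemma B]{Hu}.

\begin{lemma}\label{down}
A saturated set $Y$ which contains $2\theta$ contains $\al-\be$ for all
$\al,\be\in\Phi$.
\end{lemma}

\begin{proof}
The dominant $W$-conjugate $\de$ of $\al-\be$ is a sum of two roots, so
$\de\preceq2\theta$. Choose $\xi\in Y$ minimal subject to $\de\preceq\xi$. If
$\xi\neq\de$, then $(\xi-\de,\xi-\de)>0$, so $(\xi-\de,\al_i)>0$ for some simple
root $\al_i$ occurring in $\xi-\de$. Then $(\xi,\al_i)>0$ and
$\de\preceq\xi-\al_i\in Y$, contrary to the choice of $\xi$. Hence $\de\in Y$.
\end{proof}

\begin{defi}
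For $X\subseteq\Om$, let
$$D(X)=\{\mu-\nu\ :\ \mu,\ \nu,\ \mu+\ga,\ \nu+\ga\in X\text{ for some }
\ga\in\Phi\}.$$
We call $(\mu,\nu,\mu+\ga,\nu+\ga)$ a \emph{witness} for $\mu-\nu$; its entries
need not be distinct. For a $G$-module $V$ we write $D(V)=D(\Om(V))$.
\end{defi}

\begin{lemma}[{cf.\ \cite[\S3]{Z}}]\label{sep}
Let $s\in T_{reg}$ be almost cyclic on a $G$-module $V$. If $\de\in D(V)$ and
$\de(s)=1$, then $\de=0$.
\end{lemma}

\begin{proof}
Let $(\mu,\nu,\mu+\ga,\nu+\ga)$ be a witness for $\de$. If $\mu\neq\nu$, then
$\mu(s)$ and $\mu(s)\ga(s)$ are both repeated eigenvalues of $s$. They are
different because $\ga(s)\neq1$, a contradiction.
\end{proof}

We also need a way of producing weights of multiplicity at least $2$. For simple
roots, the computation in case (a) below is well known; see \cite[8.6]{Se} and
\cite[1.35]{Te}.

\begin{lemma}\label{mult}
Let $\al,\be$ be non-proportional roots with $[e_\al,f_\be]=[e_\be,f_\al]=0$; this
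holds, for instance, if $\al-\be\notin\Phi$. Let $V$ be a $G$-module, let
$\mu\in\Om$ and put $\lam=\mu+\al+\be$. Assume one of the following.
\begin{enumerate}
\item[\rm(a)] $\lam\in\Om(V)$, neither $\lam+\al$ nor $\lam+\be$ is in $\Om(V)$,
and the integer $\Delta=ab(ad+bc+cd)$ is non-zero in $F$, where
$$a=\pr{\lam}{\al},\quad b=\pr{\lam}{\be},\quad c=-\pr{\be}{\al},\quad
d=-\pr{\al}{\be}.$$
\item[\rm(b)] $p\neq2$, $(\mu,\al)=(\mu,\be)=0$, both $\mu+\al$ and $\mu+\be$ are
in $\Om(V)$, and none of $\lam$, $\mu+2\al$, $\mu+2\be$ is.
\end{enumerate}
Then $\mu$ has multiplicity at least $2$ in $V$. If, moreover, $e(G)>1$ and some
$s\in T_{reg}$ is almost cyclic on $V$, then $\mu=0$.
\end{lemma}

\begin{proof}
We choose non-zero vectors $u,u'$ of weights $\mu+\al$, $\mu+\be$ and show that
the vectors $x=f_\al u$ and $y=f_\be u'$, of weight $\mu$, are linearly
independent.

In case (a), take $v\neq0$ of weight $\lam$ and put $u=f_\be v$, $u'=f_\al v$.
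These are non-zero, as $e_\be u=bv$ and $e_\al u'=av$. Since
$e_\al u=e_\be u'=0$, we have
$$e_\al x=(a+c)u,\quad e_\al y=au,\qquad e_\be x=bu',\quad e_\be y=(b+d)u',$$
and the determinant $(a+c)(b+d)-ab=ad+bc+cd$ is non-zero in $F$. In case (b), any
choice of $u,u'$ will do. Both are killed by $e_\al$ and $e_\be$, so
$$e_\al x=2u,\quad e_\al y=0,\qquad e_\be x=0,\quad e_\be y=2u'.$$

For the last assertion, note that $w=-r_\al$ lies in $W$ and fixes $\al$. Hence
$(\mu,w\mu,\mu+\al,w\mu+\al)$ is a witness for $\mu-w\mu$. The weights $\mu$ and
$w\mu$ both have multiplicity at least $2$, so $\mu(s)=(w\mu)(s)$. By
Lemma~\ref{sep}, $\mu=w\mu$, which says that $\mu$ is proportional to $\al$. In
the same way $\mu$ is proportional to $\be$, and so $\mu=0$.
\end{proof}

\begin{corol}\label{zero}
Let $p\neq3$ and let $\om$ be a dominant root, long if $G=G_2$. If
$\pr{\om}{\al_i}=1$ for a simple root $\al_i$ of the same length as $\om$, then
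the weight $0$ has multiplicity at least $2$ in $V_\om$.
\end{corol}

\begin{proof}
Take $\al=\al_i$ and $\be=r_\al\om=\om-\al$. The vectors $\al-\be$, $\om+\al$ and
$\om+\be$ are $\sqrt3$ times as long as $\om$, so the first is not a root and the
other two are not weights of $V_\om$. Lemma~\ref{mult}(a) applies with
$\lam=\om$, $a=b=c=d=1$ and $\Delta=3$.
\end{proof}

This allows us to treat the highest root; compare \cite[Lemma 2.7]{TZ22}.

\begin{lemma}\label{adj}
Let $G\neq A_1$ and $(G,p)\neq(A_2,3)$. Assume that $\theta$ is $p$-restricted and
that $\Phi\subseteq\Om(V_\theta)$. If $s\in T_{reg}$ is almost cyclic on
$V_\theta$, then $s$ is strongly regular.
\end{lemma}

\begin{proof}
It suffices to show that the weight $0$ has multiplicity at least $2$. For then
the repeated eigenvalue is $1$, and each eigenvalue $\al(s)$ with $\al\in\Phi$,
being different from $1$, is simple.

If $p=2$ or $G=A_2$, then $p\neq3$ and $\pr{\theta}{\al_i}=1$ for some $i$. This
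forces $\al_i$ to have the same length as $\theta$, and Corollary~\ref{zero}
applies. Otherwise $p\neq2$, and by Table~\ref{tab} some simple root $\be$ is
orthogonal to $\theta$. The vectors $\theta\pm\be$, $2\theta$ and $2\be$ are longer
than $\theta$, so they are neither roots nor weights of $V_\theta$. Thus
Lemma~\ref{mult}(b) applies with $\al=\theta$ and $\mu=0$.
\end{proof}

\section{Groups with $p>e(G)$}

\subsection{Groups of arbitrary type}

The following statement about root systems is the heart of the proof.

\begin{propo}\label{key}
If $X\subseteq\Om$ is saturated, then so is $D(X)$.
\end{propo}

\begin{proof}
Clearly $D(X)$ is $W$-stable. Let $\de\in D(X)$ and $\eta\in\Phi$ with
$(\de,\eta)>0$; we need a witness for $\de-\eta$. If $\pr{\de}{\eta}=1$ then
$\de-\eta=r_\eta\de\in D(X)$, so assume that $\pr{\de}{\eta}\geq2$. Let
$(\mu,\nu,\mu',\nu')$ be a witness for $\de$, and let $\ga$ be the root
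$\mu'-\mu=\nu'-\nu$. Interchanging $(\mu,\nu)$ and $(\mu',\nu')$ if necessary, we
may assume that $(\ga,\eta)\geq0$.

If $(\nu',\eta)<0$, then also $(\nu,\eta)<0$, and
$(\mu,\,\nu+\eta,\,\mu',\,\nu'+\eta)$ is a witness for $\de-\eta$. So let
$(\nu',\eta)\geq0$. As $\mu'=\nu'+\de$, we have $\pr{\mu'}{\eta}\geq2$, and hence
$\mu'-\eta$ and $\mu'-2\eta$ lie in $X$.

If $\mu-\eta\in X$, then $(\mu-\eta,\,\nu,\,\mu'-\eta,\,\nu')$ is a witness for
$\de-\eta$.

Finally, let $\mu-\eta\notin X$. Then $\ga\neq\eta$, because $\mu'-2\eta\in X$.
Also $(\mu,\eta)\leq0$, which gives $(\ga,\eta)>0$ and $(\nu,\eta)<0$. Therefore
$\ga-\eta$ is a root and $\nu+\eta\in X$. So
$(\mu,\,\nu+\eta,\,\mu'-\eta,\,\nu')$ is a witness for $\de-\eta$, with root
$\ga-\eta$.
\end{proof}

\begin{propo}\label{level}
Let $p>e(G)$, let $\om$ be $p$-restricted of level at least $2$, and let
$s\in T_{reg}$ be almost cyclic on $V_\om$. Then $s$ is strongly regular, or
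$(G,\om)$ is as in Theorem~{\rm\ref{main}(i)}.
\end{propo}

\begin{proof}
By Theorem~\ref{premet} and Proposition~\ref{key}, both $\Om(V_\om)$ and
$D(V_\om)$ are saturated. If $2\theta\in D(V_\om)$, then $s$ is strongly regular by
Lemmas~\ref{down} and~\ref{sep}. So we look for a witness for $2\theta$.

If the level is at least $3$, we take
$(\om,\,\om-2\theta,\,\om-\theta,\,\om-3\theta)$. Suppose the level is $2$. If
there is a simple root $\al_i$ with $(\theta,\al_i)=0$ and $(\om,\al_i)>0$, we
take $(\om,\,\om-2\theta,\,\om-\al_i,\,\om-2\theta-\al_i)$.

If there is no such root, then $\om$ involves only the fundamental weights which
occur in $\theta$. Since $\om$ and $\theta$ have the same level, Table~\ref{tab}
shows that either $\om=\theta$, or $G=A_n$ and $\om\in\{2\om_1,2\om_n\}$. Each of
these cases is listed in Theorem~\ref{main}(i) or covered by Lemma~\ref{adj}, as
$\Phi\subseteq\Om(V_\theta)$ by Theorem~\ref{premet}.
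\end{proof}

\subsection{Groups of type $C_n$}

Here every fundamental weight $\om_i=\ep_1+\cdots+\ep_i$ has level $1$.

\begin{lemma}\label{cn}
Let $G=C_n$ and $p\neq2$, and let $\om=\om_i$ be a fundamental weight not listed in
Theorem~{\rm\ref{cyc}(3)}. If some $s\in T_{reg}$ is almost cyclic on $V_\om$,
then $(G,\om)$ is as in Theorem~{\rm\ref{main}(iii)}, and the weight $0$ has
multiplicity at least $2$ in $V_\om$.
\end{lemma}

\begin{proof}
By Theorem~\ref{premet}, the weights of $V_\om$ are the $W$-conjugates of the
$\om_j$ with $0\leq j\leq i$ and $j\equiv i\pmod2$. In particular, all their
coordinates lie in $\{0,\pm1\}$.

If $p=3$, then $2\leq i\leq n-2$, and Lemma~\ref{mult}(b) applies with
$$\mu=\om_{i-2},\qquad \al=\ep_{i-1}+\ep_i,\qquad \be=\ep_{i+1}+\ep_{i+2}.$$
So $\mu$ has multiplicity at least $2$ and $\mu=0$. Hence $i=2$ and $n\geq4$.

If $p\neq3$, then $2\leq i<n$ or $i=n\geq4$. Put $j=i$ in the first case and
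$j=n-2$ in the second. Lemma~\ref{mult}(a) applies with
$$\lam=\om_j,\qquad \al=\ep_{j-1}-\ep_n,\qquad \be=\ep_j+\ep_n,$$
since $a=b=c=d=1$ and $\Delta=3$. So $\mu=\om_{j-2}$ has multiplicity at least $2$
and $\mu=0$. Hence $j=2$, that is, $i=2<n$ or $i=n=4$.
\end{proof}

\begin{corol}\label{large}
Theorem~{\rm\ref{main}} is true when $p>e(G)$.
\end{corol}

\begin{proof}
By Proposition~\ref{level} we may assume that $\om$ has level $1$, and by
Lemma~\ref{cn} that $G\neq C_n$. Table~\ref{tab} then shows that $(G,\om)$ is
listed in Theorem~\ref{cyc} or Theorem~\ref{main}(iv), unless $(G,p)=(A_1,2)$. In
that case $\al_1(s)\neq1$ implies $\al_1(s)\neq\al_1(s)^{-1}$, so $s$ is strongly
regular.
\end{proof}

\section{Groups with $p\leq e(G)$ and Theorem~\ref{cyc}}

The pairs $(G,p)$ still to be considered are $(B_n,2)$, $(C_n,2)$, $(F_4,2)$,
$(G_2,2)$ and $(G_2,3)$. In each case the Dynkin diagram is a path with nodes
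numbered consecutively.

\begin{propo}\label{small}
Let $p\leq e(G)$ and let $\om\neq0$ be $p$-restricted. If some $s\in T_{reg}$ is
almost cyclic on $V_\om$, then $\om\in\{\om_1,\om_n\}$ or $\om$ is a root.
\end{propo}

\begin{proof}
Let $\om=\sum a_i\om_i\notin\{\om_1,\om_n\}$. We exhibit positive roots $\al,\be$
with $(\al,\be)<0$ to which Lemma~\ref{mult}(a) applies with $\lam=\om$. The lemma
then gives $\om=\al+\be$, which is a root. As $\om+\al$ and $\om+\be$ are not
weights of $V_\om$, only $\Delta$ and the two commutators need checking. With one
exception, dealt with in Case~4, $\al-\be$ is visibly not a root.

\emph{Case 1: $p=2$ and $\om$ is not fundamental.} Choose $i<j$ with $a_i=a_j=1$
and $a_l=0$ for $i<l<j$. Take $\al=\al_i$ and
$\be=r_{\al_{i+1}}\cdots r_{\al_{j-1}}\al_j$. These reflections fix $\om$, so
$a=b=1$. The root $\be$ is a combination of $\al_{i+1},\ldots,\al_j$ with positive
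coefficients, so $(\al,\be)<0$ and $\al-\be\notin\Phi$. One of $c,d$ equals $1$,
and so $\Delta=c+d+cd$ is odd.

\emph{Case 2: $p=2$ and $\om=\om_i$ with $1<i<n$.} Take
$$(\al,\be)=\begin{cases}
(\ep_{i-1}-\ep_n,\ \ep_i+\ep_n)&\text{if $G=B_n$ or $C_n$},\\
(\al_1+\al_2,\ \al_2+2\al_3)&\text{if $G=F_4$ and $i=2$},\\
(\al_2+\al_3,\ \al_3+\al_4)&\text{if $G=F_4$ and $i=3$}.
\end{cases}$$
Then $a=b=c=d=1$ and $\Delta=3$.

\emph{Case 3: $(G,p)=(G_2,3)$ and $a_1a_2\neq0$.} Take $\al=\al_1$ and
$\be=\al_2$. Then $\Delta=a_1a_2(a_1+3a_2+3)$ is prime to $3$.

\emph{Case 4: $(G,p)=(G_2,3)$ and $\om=2\om_i$.} Here $\om_i$ is a root. Take
$\al=\al_i$ and $\be=\om_i-\al_i$, so that $a=b=2$, $c=d=1$ and $\Delta=20$. If
$i=2$, then $\al-\be=-3\al_1$ is not a root. If $i=1$, then $\be=\al_1+\al_2$, and
the commutators $[e_\al,f_\be]=\pm3f_{\al_2}$ and $[e_\be,f_\al]=\pm3e_{\al_2}$
vanish because $p=3$.
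\end{proof}

\begin{corol}\label{smallcor}
Theorem~{\rm\ref{main}} is true when $p\leq e(G)$.
\end{corol}

\begin{proof}
The only $p$-restricted dominant root outside $\{\om_1,\om_n\}$ is $\om_2$, for
$G=B_n$ or $C_n$ with $n\geq3$. So by Proposition~\ref{small} the pair $(G,\om)$
is in one of the two lists, unless $G=G_2$, $p=2$ and $\om=\om_2=\theta$. In that
case the long root $3\al_1+\al_2$ is a weight, and a vector $v\neq0$ of this weight
satisfies $e_{\al_1}v=0$ and $e_{\al_1}f_{\al_1}v=3v\neq0$. Hence the short root
$2\al_1+\al_2$ is a weight as well. So $\Phi\subseteq\Om(V_\theta)$ and
Lemma~\ref{adj} applies.
\end{proof}

Corollaries~\ref{large} and~\ref{smallcor} prove Theorem~\ref{main}. It remains to
deduce the statement on cyclic elements.

\begin{proof}[Proof of Theorem~\ref{cyc}]
Let $\al\in\Phi$. Since $W\om$ spans $\Om\otimes\mathbb R$, there is a weight $\mu$
of $V_\om$ with $r_\al\mu\neq\mu$. These two weights differ by an integer multiple
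of $\al$ and take different values at $s$, so $\al(s)\neq1$. Thus $s$ is regular.
Suppose that $s$ is not strongly regular and that $(G,\om)$ is not listed in
(1)--(6). Then one of (i)--(iv) of Theorem~\ref{main} holds.

In cases (ii)--(iv) the weight $0$ has multiplicity at least $2$, by
Lemma~\ref{cn} if $G=C_n$ and $p\neq2$, and by Corollary~\ref{zero} otherwise.
This is impossible, as $s$ is cyclic.

In case (i), Theorem~\ref{premet} shows that every difference of two roots is a
difference of two weights of $V_\om$. Indeed, for $G=A_2$ and $\om=\om_1+\om_2$
the roots are themselves weights. For $\om=2\om_1$ the weights are the sums
$\ep_i+\ep_j$, for $\om=2\om_n$ they are the negatives of these, and
$$(\ep_i-\ep_j)-(\ep_k-\ep_l)=(\ep_i+\ep_l)-(\ep_j+\ep_k).$$
Distinct weights take distinct values at $s$, and therefore so do distinct roots.
This contradiction completes the proof.
\end{proof}

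\section{Table}

The data below are read off from \cite[Planches]{Bo}: if $\theta=\sum m_i\al_i$,
then the level of $\om_i$ is $m_i(\al_i,\al_i)/(\theta,\theta)$.

\begin{table}[ht]
$$\begin{array}{|l|l|l|}\hline
G&\theta&\text{levels of }\om_1,\ldots,\om_n\\ \hline\hline
A_n&\om_1+\om_n&1,\ldots,1\\ \hline
B_n&\om_2&1,2,\ldots,2,1\\ \hline
C_n&2\om_1&1,\ldots,1\\ \hline
D_n&\om_2&1,2,\ldots,2,1,1\\ \hline
E_6&\om_2&1,2,2,3,2,1\\ \hline
E_7&\om_1&2,2,3,4,3,2,1\\ \hline
E_8&\om_8&2,3,4,6,5,4,3,2\\ \hline
F_4&\om_1&2,3,2,1\\ \hline
G_2&\om_2&1,2\\ \hline
\end{array}$$
\caption{The highest root and the levels of the fundamental weights}\label{tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI},
Hermann, Paris, 1968.

\bibitem{Hu} J.E. Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Springer, New York, 1972.

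\bibitem{Pr} A.A. Premet, Weights of infinitesimally irreducible representations
of Chevalley groups over a field of prime characteristic, \emph{Math. USSR-Sb.}
{\bf 61} (1988), 167--183.

\bibitem{Se} G.M. Seitz, The maximal subgroups of classical algebraic groups,
\emph{Mem. Amer. Math. Soc.} {\bf 67} (1987), no.~365.

\bibitem{SS} T.A. Springer and R. Steinberg, Conjugacy classes, in: \emph{Seminar
on algebraic groups and related finite groups}, Lecture Notes in Math. 131,
Springer, Berlin, 1970.

\bibitem{Te} D.M. Testerman, Irreducible subgroups of exceptional algebraic
groups, \emph{Mem. Amer. Math. Soc.} {\bf 75} (1988), no.~390.

\bibitem{TZ15} D.M. Testerman and A.E. Zalesski, Subgroups of simple algebraic
groups containing regular tori, and irreducible representations with multiplicity
1 non-zero weights, \emph{Transform. Groups} {\bf 20} (2015); arXiv:1403.1387.

\bibitem{TZ21} D.M. Testerman and A.E. Zalesski, Spectra of non-regular elements
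in irreducible representations of simple algebraic groups, \emph{North-West. Eur.
J. Math.} {\bf 7} (2021); arXiv:2106.05336.

\bibitem{TZ22} D.M. Testerman and A.E. Zalesski, Almost cyclic regular elements
in irreducible representations of simple algebraic groups, arXiv:2203.02900
(2022). Numbered references are to this version. Journal version: Almost cyclic
regular semisimple elements in irreducible representations of simple algebraic
groups, \emph{Transform. Groups} (2023), where strongly regular elements are
called Ad-regular.

\bibitem{Z} A.E. Zalesski, Upper bounds for eigenvalue multiplicities of almost
cyclic elements in irreducible representations of simple algebraic groups,
arXiv:2302.01824 (2023).

\bibitem{ZS} A.E. Zalesskii and I.D. Suprunenko, Representations of dimension
$(p^n\pm1)/2$ of the symplectic group of degree $2n$ over a field of
characteristic $p$ (in Russian), \emph{Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat.
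Navuk} (1987), no.~6, 9--15.

\end{thebibliography}

\end{document}
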